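\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
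\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal Differentially Private Sampling of Exponential Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that differentially private sampling is quadratically cheaper than learning for broad classes of exponential families. For every log-concave exponential family with $D$ unbounded parameters, $\tO(\sqrt D/\eps)$ input samples suffice to output one sample, and $\tO((m+\sqrt{mD})/\eps)$ suffice to output $m$. We obtain the same dependence on $D$ for continuous pairwise models and for high-temperature Markov random fields, including dense Ising models, and we prove that it is optimal for each of these families. Such savings were previously known only for Gaussians and product distributions.
\end{abstract}

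\section{Introduction}

A curator holds $n$ independent records from an unknown distribution and wants to publish $m$ draws from it. Publishing $m$ of the records is statistically perfect, but it exposes the people they describe. Raskhodnikova, Sivakumar, Smith, and Swanberg~\cite{RSSS21} asked how large $n$ must be if the curator has to satisfy \emph{differential privacy} (DP)~\cite{DMNS06}. One option is to learn the distribution privately and sample from the estimate. The central question about \emph{private sampling} is when one can do better.

Sometimes little can be gained. For arbitrary distributions on a finite set, and for arbitrary product distributions on $\{0,1\}^d$, even one private sample needs a number of records linear in the number of parameters~\cite{RSSS21}. To our knowledge, polynomial savings in the dimension have been proved for two classes:
\begin{enumerate}
\item For product distributions with biases bounded away from $0$ and $1$, one sample costs $\tO(\sqrt d/\eps)$ records~\cite{RSSS21}.
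\item For Gaussians, one sample costs $\tO(\sqrt d/\eps)$ records if the covariance is known~\cite{GHKM23}. Iverson, Kamath, and Mouzakis~\cite{IKM25} showed that $\tO(d/\eps)$ suffice if it is arbitrary, and this was recently extended to $\tO(m+d\sqrt m/\eps)$ records for $m$ samples~\cite{ZYE26}.
\end{enumerate}
In each case, the cost of one sample is the square root of the number of parameters. However, the algorithms rely either on independence of the coordinates or on the closure of Gaussians under linear combinations. Neither is available for a truncated Gaussian, an Ising model, or the graphical models used to generate private synthetic data in practice~\cite{MSM19}. Is the square root an accident of two very symmetric classes, or is it a general law?

\subsection{Results and Techniques}

We show that the square-root law holds for a wide range of exponential families. Call an algorithm an \emph{$(m,\alpha)$-sampler} if its $m$ outputs are jointly $\alpha$-close, in total variation (TV) distance, to $m$ fresh samples.

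\begin{theorem}[Informal]\label{thm:informal}
Each of the following families, with $D$ denoting its number of parameters, has an $(\eps,\delta)$-DP $(m,\alpha)$-sampler that uses $n$ records.
\begin{enumerate}
\item \textbf{Every log-concave exponential family}, with no bound on the parameters or on the covariance (Theorem~\ref{thm:lc}):
$n=\tO\big((m+\sqrt{mD})/\eps\big)$.
\item \textbf{Continuous pairwise models} $p(x)\propto e^{-V(x)-x^\top Jx}$, where $V$ is even, smooth and strongly convex, and $J\succeq0$ is unknown and bounded (Corollary~\ref{cor:examples}):
$n=m+\tO\big(\sqrt{mD}/\eps\big)$.
\item \textbf{Bounded-degree binary Markov random fields} under Dobrushin's condition (Corollary~\ref{cor:examples}):
$n=m+\tO\big(\sqrt{mD}/\min\{\eps,\alpha\}\big)$.
\item \textbf{Dense Ising models} on $d$ spins under the spectral high-temperature condition, for $m=1$ (Theorem~\ref{thm:ising}):
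$n=\tO\big(d/\min\{\eps,\alpha\}\big)$, where $D=\binom d2$.
\end{enumerate}
\end{theorem}

Items 2 and 3 are instances of one general theorem (Theorem~\ref{thm:general}) about a one-pass algorithm. The next result shows that the bounds are tight for each individual family, and not merely for the hardest one.

\begin{theorem}[Informal version of Theorem~\ref{thm:lb}]
For every family above, for $\delta\le\eps^2/D$ and a small constant $\alpha$, an $(\eps,\delta)$-DP $(m,\alpha)$-sampler needs $n=\Omega(m+\sqrt{mD}/\eps)$.
\end{theorem}

Thus, at constant accuracy, items 2--4 are optimal up to logarithmic factors, and so is item 1 whenever $m\le D$ or $\eps$ is constant. Learning any of these families takes $\Omega(D)$ samples, even without privacy.

We now outline the techniques. When $n\ll D$, no estimate of the distribution is accurate. The output must be correct \emph{on average over the data}, while its law for fixed data must be insensitive to each record. We achieve this in three ways.

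Our first sampler exchanges information with a Gaussian buffer. Let $T$ be the sufficient statistic and $\theta$ the natural parameter, and suppose we held a vector $w\sim\cN(K\theta,KI)$. For a record $X$, the sum $z=w+T(X)$ is sufficient for $\theta$. We can therefore draw $Y$ from the conditional law of $X$ given $z$ without knowing $\theta$, and set $w'=z-T(Y)$. Then $(w',Y)$ has the same law as $(w,X)$, so repeating this step produces \emph{exactly} i.i.d.\ samples. We do not have such a $w$ initially. However, the step is essentially stochastic gradient descent on the log-likelihood with step size $1/K$, and it contracts in expectation. Contraction makes the process forget its starting point, which gives utility. It also prevents a changed record from being amplified, which gives privacy. For one sample we take $K\approx\sqrt D/\eps$, a step size far too large for learning the model.

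That algorithm needs the covariance of $T$ to be known up to a constant factor. For log-concave families we remove this requirement by using an affine-invariant rule: resample the records conditionally on their sum. This rule is exact, and the work lies in showing that it is stable. We reduce stability to a central limit theorem for the gradient of the log-density of the sum. We prove this theorem for all moments, with only polylogarithmically many summands, from the known bounds for the Kannan--Lov\'asz--Simonovits problem.

For dense Ising models, we output one sample from the maximum likelihood estimate. This estimate is far from the truth, but we show that its average over the data is close. The proof reveals the data through a continuous martingale and bounds the resulting It\^o correction.

Some questions remain open. The sampler in item 1 is not computationally efficient, item 4 treats only $m=1$, and we do not know whether the factor $1/\alpha$ in items 3 and 4 is necessary. Our results also do not contain the case of Gaussians with unbounded covariance~\cite{IKM25,ZYE26}.

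\subsection{Related Work}

Private multi-sampling was introduced in~\cite{CN25}. Every learnable class has a private sampler~\cite{AAB26}, but that construction begins by learning the distribution. Private learning of Markov random fields is studied in~\cite{ZKKW20}. Resampling given a sufficient statistic is classical. It has been used for sample amplification~\cite{AGH24} and for private Gaussian sampling~\cite{ZYE26}, and~\cite{AC25} generates synthetic data by approximately preserving an efficient estimator.

Our first sampler is close to the Boltzmann machine learning rule~\cite{AHS85}. Its buffer resembles Creutz's demon~\cite{Cre83}, its resampling step is the restricted Gaussian oracle of~\cite{LST21}, and its exactness parallels Burke's theorem for queues~\cite{Bur56}. The privacy proof draws on the stability analysis of gradient methods in~\cite{HRS16}. We have not seen the exact Gaussian stationary law, or its use for private sampling, in earlier work.

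Convergence of the score in $L^2$ under a Poincar\'e inequality goes back to~\cite{JB04,ABBN04}, and the construction of Stein kernels by duality to~\cite{CFP19}. Our stability test is a variant of the deletion-based test of~\cite{GKK23}. The Ising analysis uses stochastic localization~\cite{Eld13} as a martingale embedding, following~\cite{EMZ20}, and iterated Poincar\'e inequalities as in~\cite{GSS19}. The lower bound is a fingerprinting argument in the style of~\cite{KMS22,CWZ23}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} collects background. Sections~\ref{sec:general}, \ref{sec:lc} and~\ref{sec:ising} present the three samplers and can be read independently. Section~\ref{sec:lb} proves the lower bound. Appendix~\ref{app:examples} checks the hypotheses of the general theorem for items 2 and 3.

\section{Preliminaries}\label{sec:prelim}

\subsection{General Notation and Basic Facts}

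Throughout, $\alpha\in(0,\frac12]$, $\eps\in(0,1]$ and $\delta\in(0,\frac1{10}]$. The letters $C$ and $c$ denote positive constants that may change between occurrences, and $\tO$ hides factors polynomial in $\log(mD/\alpha\eps\delta)$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\op$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $\|Z\|_p=(\E|Z|^p)^{1/p}$ for a random vector $Z$.

An \emph{exponential family} with base measure $h$ and statistic $T\colon\mathcal X\to\R^D$ consists of the laws
\[
P_\theta(dx)=e^{\ip{\theta,T(x)}-A(\theta)}\,h(dx),\qquad\theta\in\Theta .
\]
The mean and covariance of $T$ under $P_\theta$ are $\mu_\theta=\nabla A(\theta)$ and $\Sigma_\theta=\nabla^2A(\theta)$. We write $\mathrm D_a$ for the R\'enyi divergence of order $a$, with $\mathrm D_1$ the KL divergence.

\begin{fact}\label{fact:renyi}
Let $a\ge1$. If $\nabla^2A\preceq LI$ on the segment from $\theta'$ to $\theta+(a-1)(\theta-\theta')$, then $\mathrm D_a(P_\theta\|P_{\theta'})\le aL|\theta-\theta'|^2/2$.
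\end{fact}
\begin{proof}
Let $b(\phi)=A(\phi)-A(\theta)-\ip{\mu_\theta,\phi-\theta}$, which is at most $L|\phi-\theta|^2/2$ on the segment. The divergence equals $b(\theta')+b(\theta+(a-1)(\theta-\theta'))/(a-1)$, without the second term if $a=1$.
\end{proof}

\begin{fact}\label{fact:mart}
If $p\ge2$ and $U,W$ are random vectors with $\E[W\mid U]=0$, then $\|U+W\|_p^2\le\|U\|_p^2+p\|W\|_p^2$.
\end{fact}
\begin{proof}
The function $\phi(t)=\E|U+tW|^p$ has $\phi'(0)=0$ and, by H\"older's inequality, $\phi''\le p(p-1)\phi^{1-2/p}\|W\|_p^2$. Hence $(\phi^{2/p})''\le2(p-1)\|W\|_p^2$, and we integrate twice.
\end{proof}

\subsection{Privacy Preliminaries}

\begin{definition}
Two laws $P,Q$ are \emph{$(\eps,\delta)$-close} if $P(E)\le e^\eps Q(E)+\delta$ and $Q(E)\le e^\eps P(E)+\delta$ for all events $E$. An algorithm is \emph{$(\eps,\delta)$-DP} if its output laws are $(\eps,\delta)$-close on any two \emph{neighboring} datasets, meaning datasets that differ in one record. It is an \emph{$(m,\alpha)$-sampler} for a class if, for every $P$ in the class, its output on $X\sim P^{\otimes n}$ has law within TV distance $\alpha$ of $P^{\otimes m}$.
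\end{definition}

\begin{fact}[\cite{Mir17}]\label{fact:rdp}
Uniform bounds on $\mathrm D_a$ add under adaptive composition. If $a=1+2\log(1/\delta)/\eps$ and $\mathrm D_a(P\|Q),\mathrm D_a(Q\|P)\le\eps/2$, then $P$ and $Q$ are $(\eps,\delta)$-close.
\end{fact}

\begin{fact}[Propose-test-release~\cite{DL09}; this form follows from~\cite{BHS23,KMV22}]\label{fact:ptr}
Let $k=\lceil4\log(2/\delta)\rceil+4$, and consider a nonnegative score that changes by at most $1$ between neighbors. There is a $(\frac12,\frac\delta2)$-DP test that always passes at score $0$ and always fails at score $\ge k$. Suppose that, after a pass, we run an algorithm whose output laws are $(\frac12,\frac\delta2)$-close on any two neighbors with scores below $k$. Then the whole procedure is $(1,\delta)$-DP.
\end{fact}

\begin{fact}[\cite{BBG18}]\label{fact:sub}
Running a $(1,\delta)$-DP algorithm on $N$ records, drawn without replacement from at least $2N/\eps$ records, is $(\eps,\delta)$-DP.
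\end{fact}

\section{Near-Optimal Sampling from Well-Behaved Families}\label{sec:general}

We state the one-pass sampler in Section~\ref{sec:sampler} and prove its contraction property in Section~\ref{sec:contract}. Utility and privacy are then derived from that property in turn.

\subsection{The Sampler and its Guarantees}\label{sec:sampler}

For $K\ge1$ and $\eta\in\R^D$, let
\[
Q_\eta(dx)\ \propto\ \exp\Big(\ip{\eta,T(x)}-\frac{|T(x)|^2}{2K}\Big)\,h(dx).
\]
These laws form an exponential family. If $|T|$ is constant, as it is for $\pm1$-valued statistics, then $Q_\eta=P_\eta$. Let $\Omega\subseteq\R^D$ be closed and convex, let $\Pi_\Omega$ be the Euclidean projection onto it, and let $\mathrm{clip}_R$ be the projection onto the ball of radius $R$.

\begin{algorithm}[H]
\caption{Exchange Sampler}\label{alg:exchange}
\begin{algorithmic}[1]
\Require Records $X_1,\dots,X_n$ with $n=n_0+m$; public parameters $K,R,\Omega,\theta_0$.
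\State $w_0\gets K\theta_0$.
\For{$i=1,\dots,n$}
\State $\eta_i\gets\Pi_\Omega\big((w_{i-1}+\mathrm{clip}_R(T(X_i)))/K\big)$.
\State Draw $Y_i\sim Q_{\eta_i}$.
\State $w_i\gets K\eta_i-T(Y_i)$.
\EndFor
\State \Return $(Y_{n_0+1},\dots,Y_n)$.
\end{algorithmic}
\end{algorithm}

\begin{definition}\label{def:wb}
Let $L,R\ge1$, $\kappa,\rho\ge0$ and $p\ge2$. The family is \emph{$(L,\kappa,\rho,R)$-well-behaved} for $(K,p,\Omega)$ if the following hold.
\begin{enumerate}[label=(W\arabic*)]
\item $L^{-1}I\preceq\Cov_{Q_\eta}(T)\preceq LI$ for every $\eta$ within distance $1/L$ of $\Omega$.
\item For $\eta,\eta'\in\Omega$, some coupling of $Y\sim Q_\eta$ and $Y'\sim Q_{\eta'}$ has $\E|T(Y)-T(Y')|^2\le\kappa|\eta-\eta'|^2+\rho|\eta-\eta'|$.
\item $\|T(Y)\|_p\le R$ for $Y\sim Q_\eta$ and $\eta\in\Omega$.
\item For $\theta\in\Theta$ and independent $X\sim P_\theta$ and $G\sim\cN(0,I/K)$, with probability at least $1-2e^{-p}$ we have $|T(X)|\le R$ and $\theta+G+T(X)/K\in\Omega$.
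\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:general}
Suppose the family is $(L,\kappa,\rho,R)$-well-behaved for $(K,p,\Omega)$, and $|\theta-\theta_0|\le B$ for all $\theta\in\Theta$. Suppose that, for a large absolute constant $C$,
\[
K\ge CL^2p^2\Big(\kappa+\frac{(R+\rho)\sqrt m}{\eps}+\frac{\rho\sqrt m}{\alpha}\Big),\quad
n_0=\Big\lceil LK\log\frac{2mL(B^2+D)}{\alpha^2}\Big\rceil,\quad
p\ge\log\frac{4n}{\alpha\delta}.
\]
Then Algorithm~\ref{alg:exchange} is an $(\eps,\delta)$-DP $(m,\alpha)$-sampler.
\end{theorem}

\subsection{Contraction of One Step}\label{sec:contract}

To compare two runs during the first $n_0$ steps, we couple $T(Y_i)$ and $T(Y_i')$ optimally in mean square. Such couplings can be selected measurably~\cite[Corollary 5.22]{Vil09}, and they satisfy the bound in (W2).

\begin{lemma}\label{lem:contract}
In the setting of Theorem~\ref{thm:general}, let $\eta,\eta'\in\Omega$, $\Delta=K(\eta-\eta')$ and $\xi=T(Y')-T(Y)$ under this coupling. With $\Gamma=4p(R+L\rho)$,
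\[
\E|\Delta+\xi|^2\le\Big(1-\frac1{LK}\Big)|\Delta|^2+\frac{L\rho^2}{2K}
\qquad\text{and}\qquad
\E|\Delta+\xi|^p\le|\Delta|^p+\Gamma^p .
\]
\end{lemma}
\begin{proof}
The map $\eta\mapsto\E_{Q_\eta}T$ has Jacobian $\Cov_{Q_\eta}(T)$. So (W1) and (W2) give
\[
\ip{\Delta,\E\xi}\le-\frac{|\Delta|^2}{LK},\qquad\E|\xi|^2\le\frac{\kappa|\Delta|^2}{K^2}+\frac{\rho|\Delta|}{K}.
\]
The first claim follows from $\kappa/K\le1/(2L)$ and $\rho|\Delta|\le|\Delta|^2/(2L)+L\rho^2/2$.

For the second claim, Taylor's theorem gives
\[
|\Delta+\xi|^p\le|\Delta|^p+p|\Delta|^{p-2}\ip{\Delta,\xi}+\tfrac{p^2}{2}(|\Delta|+|\xi|)^{p-2}|\xi|^2 .
\]
The last term is at most $2p^2|\Delta|^{p-2}|\xi|^2$ if $|\xi|\le|\Delta|/p$, and at most $(2p|\xi|)^p$ otherwise. Taking expectations, and using (W3) and $K\ge4Lp\kappa$,
\[
\E|\Delta+\xi|^p\le|\Delta|^p+\frac{p}{2LK}|\Delta|^{p-1}\big(4Lp\rho-|\Delta|\big)+(4pR)^p .
\]
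Since $K\ge p$, the middle term is at most $(4Lp\rho)^p$.
\end{proof}

Projections are non-expansive. Hence two runs that read the same $i$-th record have $K|\eta_i-\eta_i'|\le|w_{i-1}-w_{i-1}'|$, and two runs that read different ones have $K|\eta_i-\eta_i'|\le|w_{i-1}-w'_{i-1}|+2R$. If both runs then draw the same $Y_i$, we have $|w_i-w_i'|=K|\eta_i-\eta_i'|$. We use these observations repeatedly.

\subsection{Establishing the Utility Guarantee}

We first show that an idealized run is exact.

\begin{lemma}\label{lem:exact}
Let $w\sim\cN(K\theta,KI)$ and $X\sim P_\theta$ be independent. Let $z=w+T(X)$, $Y\sim Q_{z/K}$ and $w'=z-T(Y)$. Then $(w',Y)$ has the same law as $(w,X)$.
\end{lemma}
\begin{proof}
The density of $(z,X)$ with respect to $dz\,h(dx)$ is proportional to
\[
\exp\Big(-\frac{|z-T(x)|^2}{2K}+\ip{\theta,z-T(x)}+\ip{\theta,T(x)}\Big)
=e^{\ip{\theta,z}-|z|^2/2K}\,e^{\ip{z/K,T(x)}-|T(x)|^2/2K}.
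\]
So $Q_{z/K}$ is the conditional law of $X$ given $z$, and $(z,Y)$ has the law of $(z,X)$.
\end{proof}

\begin{proposition}\label{prop:utility}
In the setting of Theorem~\ref{thm:general}, Algorithm~\ref{alg:exchange} is an $(m,\alpha)$-sampler.
\end{proposition}
\begin{proof}
Fix $\theta\in\Theta$ and consider three runs on the same data $X\sim P_\theta^{\otimes n}$:
\begin{enumerate}[label=(\roman*)]
\item the actual run;
\item the run started from an independent $w_0^*\sim\cN(K\theta,KI)$;
\item run (ii) with the clipping and the projection removed.
\end{enumerate}
By Lemma~\ref{lem:exact} and induction, in run (iii) the tuple $(w_i,Y_1,\dots,Y_i)$ has law $\cN(K\theta,KI)\otimes P_\theta^{\otimes i}$. Its output therefore has law $P_\theta^{\otimes m}$. By (W4), clipping and projection would have no effect at any step of run (iii), except with probability $2ne^{-p}\le\alpha/2$. So the outputs of (ii) and (iii) are within TV distance $\alpha/2$.

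Now couple (i) and (ii) for $n_0$ steps. Iterating the first bound of Lemma~\ref{lem:contract},
\[
\E|w_{n_0}-w_{n_0}^*|^2\le e^{-n_0/LK}(K^2B^2+KD)+\frac{L^2\rho^2}{2}\le\frac{\alpha^2K^2}{mL}.
\]
Condition on the data and on these two states. For any common sequence of earlier outputs, the next two parameters are within $|w_{n_0}-w_{n_0}^*|/K$ of each other. By Fact~\ref{fact:renyi} and the chain rule, the KL divergence between the two output laws is at most $mL|w_{n_0}-w^*_{n_0}|^2/(2K^2)$. Pinsker's and Jensen's inequalities now bound the unconditional TV distance by $\alpha/2$.
\end{proof}

\subsection{Establishing the Privacy Guarantee}

\begin{proposition}\label{prop:privacy}
In the setting of Theorem~\ref{thm:general}, Algorithm~\ref{alg:exchange} is $(\eps,\delta)$-DP.
\end{proposition}
\begin{proof}
Fix neighbors that differ at index $i$, and couple the two runs for $n_0$ steps. If $i>n_0$, then $w_{n_0}=w'_{n_0}$. Otherwise the runs agree before step $i$, and $K|\eta_i-\eta'_i|\le2R\le\Gamma$. The second bound of Lemma~\ref{lem:contract} then gives $\E|w_{n_0}-w'_{n_0}|^p\le n\Gamma^p$. By Markov's inequality, $|w_{n_0}-w_{n_0}'|\le e\Gamma$ except with probability $ne^{-p}\le\delta/2$.

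Condition on states satisfying this bound. In both cases, for every $j>n_0$ and every common sequence of earlier outputs, $|\eta_j-\eta_j'|\le e\Gamma/K$. Let $a=1+2p/\eps$. Our bound on $K$ ensures $(a-1)e\Gamma/K\le1/L$, so (W1) allows us to apply Fact~\ref{fact:renyi}. Composing over $m$ steps, the divergence $\mathrm D_a$ between the output laws is at most
\[
m\cdot\frac{aL}{2}\Big(\frac{e\Gamma}{K}\Big)^2\le\frac\eps2
\]
in either direction. By Fact~\ref{fact:rdp}, the conditional output laws are $(\eps,e^{-p})$-close, and $e^{-p}\le\delta/2$. Averaging over the coupling completes the proof.
\end{proof}

\subsection{Putting Everything Together}

Propositions~\ref{prop:utility} and~\ref{prop:privacy} prove Theorem~\ref{thm:general}. We apply it to two models.

\begin{corollary}\label{cor:examples}
Fix constants $\lambda,k\ge1$ and $\gamma\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item Let $V\colon\R^d\to\R$ be a known even $C^2$ function with $I\preceq\nabla^2V\preceq\lambda I$. The densities proportional to $e^{-V(x)-x^\top Jx}$, for $0\preceq J\preceq\lambda I$, have an $(\eps,\delta)$-DP $(m,\alpha)$-sampler with $n=m+\tO(d\sqrt m/\eps)$. Here $D=d(d+1)/2$.
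\item Let $\cS$ be a known collection of $D$ nonempty subsets of $[d]$, each of size at most $k$, with each $i\in[d]$ in at most $k$ of them. Consider the laws on $\{\pm1\}^d$ proportional to $\exp(\sum_{S\in\cS}\theta_S\prod_{i\in S}x_i)$, where
\[
\|\theta\|_\infty\le k\qquad\text{and}\qquad\omega(\theta):=\max_i\sum_{S\ni i}(|S|-1)|\theta_S|\le1-\gamma .
\]
They have an $(\eps,\delta)$-DP $(m,\alpha)$-sampler with $n=m+\tO(\sqrt{mD}/\min\{\eps,\alpha\})$.
\end{enumerate}
\end{corollary}
\begin{proof}
Appendix~\ref{app:examples} shows that, for $K\ge Cp\sqrt D$, these families are well-behaved with $(L,\kappa,\rho,R)$ equal to $(C,Cd,0,Cpd)$ in (a) and $(C,0,C\sqrt D,\sqrt D)$ in (b). In both cases $B\le C\sqrt D$ for $\theta_0=0$. Apply Theorem~\ref{thm:general} with $p$ a large multiple of $\log(mD/\alpha\eps\delta)$.
\end{proof}

\begin{remark}
The algorithm makes one projection and one draw from some $Q_\eta$ per record. In Corollary~\ref{cor:examples}, $Q_\eta$ is strongly log-concave or satisfies Dobrushin's condition, so standard Markov chains sample it efficiently. An error of $\zeta$ in TV distance per draw adds at most $n\zeta$ to $\alpha$ and $4n\zeta$ to $\delta$.
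\end{remark}

\section{Near-Optimal Sampling from Unbounded Log-Concave Families}\label{sec:lc}

In this section $h$ is an arbitrary log-concave function on $\R^D$, the statistic is $T(x)=x$, and $\Theta$ contains \emph{every} $\theta$ for which $P_\theta$ is defined. This covers every exponential family whose statistic has a log-concave density, since the law of a record given its statistic does not depend on $\theta$. Examples include Gaussians of known covariance truncated to any convex set, and exponential tilts of the uniform law on any convex body.

\subsection{The Sampler and its Guarantees}

Let $f$ be the density of any member of the family. Let $S_j$ be the sum of $j$ i.i.d.\ samples from $f$, and let $f_j$ be its density. For $n\ge2m$, the conditional law $\cK_s$ of the first $m$ samples given $S_n=s$ has density
\[
q_s(y)=\frac{f(y_1)\cdots f(y_m)\,f_{n-m}(s-y_1-\dots-y_m)}{f_n(s)} .
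\]
It does not depend on which member we chose. If $f_n(s)=0$, we let $\cK_s$ always return \texttt{Fail}.

Let $k$ be as in Fact~\ref{fact:ptr} and let $N=n+2k$. Given $N$ records and an $n$-subset $I\subseteq[N]$, write $\cK_I$ for $\cK_s$ with $s=\sum_{i\in I}X_i$. Call $B\subseteq[N]$ \emph{consistent} if $|B|\ge n$ and the laws $\cK_I$ with $I\subseteq B$ are pairwise $(\frac14,\frac\delta8)$-close.

\begin{algorithm}[H]
\caption{Log-Concave Sampler}\label{alg:lc}
\begin{algorithmic}[1]
\Require $\lceil2N/\eps\rceil$ records.
\State Draw $X_1,\dots,X_N$ from the records without replacement.
\State Let $B$ be the lexicographically first consistent set of maximum size.
\State Run the test of Fact~\ref{fact:ptr} with score $N-|B|$. If it fails, \Return \texttt{Fail}.
\State \Return a draw from $\cK_I$, where $I$ consists of the first $n$ elements of $B$.
\end{algorithmic}
\end{algorithm}

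\begin{theorem}\label{thm:lc}
For a suitable $n=\tO(m+\sqrt{mD})$, Algorithm~\ref{alg:lc} is an $(\eps,\delta)$-DP $(m,\alpha)$-sampler. It uses $\tO((m+\sqrt{mD})/\eps)$ records, and the hidden factors do not depend on $h$.
\end{theorem}

Privacy is built into the test. The main task is to show that the test passes, which we do in three steps:
\begin{enumerate}
\item we bound the score $\nabla\log f_j$ crudely (Lemma~\ref{lem:crude});
\item we improve this to a sharp central limit theorem for the score (Lemma~\ref{lem:score});
\item we deduce that $\cK_s$ barely moves when one summand is resampled (Lemma~\ref{lem:stable}).
\end{enumerate}
The algorithm commutes with invertible affine maps of the data. In the analysis we may therefore assume that the true density $f$ is \emph{isotropic}, that is, centered with identity covariance. Let $X\sim f$.

\subsection{A Central Limit Theorem for the Score}

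We use two published facts about isotropic log-concave densities.

\begin{fact}[\cite{Kla23}]\label{fact:kls}
Let $\psi=C\sqrt{\log(D+1)}\ge1$. For $r\ge1$ and locally Lipschitz $g$, we have $\|g(X)-\mathrm{med}\,g(X)\|_r\le r\psi\|\nabla g(X)\|_r$.
\end{fact}
The cited result is Cheeger's inequality, which is the case $r=1$. The general case follows by applying it to the signed $r$-th power of $g-\mathrm{med}\,g$ and using H\"older's inequality.

\begin{fact}[{\cite[Theorem 5.14]{LV07}}]\label{fact:lv}
If $|z|\le1/9$, then $f(z)\ge2^{-7D}\sup f$.
\end{fact}

Fix an integer $p\ge2$, let $p'=p/(p-1)$, and put $\sigma=4p\psi^2$. Below, $\Lambda$ denotes a quantity of the form $(p\log(nD))^C$, where $n\ge3$ and the absolute constant $C$ may grow from line to line.

By Fact~\ref{fact:kls}, $\|\ip{X,u}\|_p\le2p\psi|u|\le\sigma|u|$. Since $\ip{X,u}$ is centered, H\"older's inequality and Fact~\ref{fact:kls} with $r=p'\le2$ give $|\E[\ip{X,u}g(X)]|\le\sigma|u|\,\|\nabla g(X)\|_{p'}$ for Lipschitz $g$. By Hahn--Banach, there is a vector field $\tau(\cdot,u)$ such that, for all such $g$,
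\begin{equation}\label{eq:stein}
\E[\ip{X,u}g(X)]=\E\ip{\tau(X,u),\nabla g(X)},\qquad\|\tau(X,u)\|_p\le\sigma|u| .
\end{equation}
We take the field of least $L^p$ norm. By uniform convexity it depends continuously on $u$, so it has a jointly measurable version. Linear functions $g$ show that $\E\,\tau(X,u)=u$.

The next lemma is a directional form of a bound of Bobkov~\cite{Bob19}.

\begin{lemma}\label{lem:crude}
For every unit vector $v$ and $g\in C_c^\infty(\R^D)$, we have $|\E\,\partial_vg(S_{p+1})|\le CD\,\|g(S_{p+1})\|_{p'}$.
\end{lemma}
\begin{proof}
On each line parallel to $v$, the superlevel sets of $f$ are intervals. Decomposing $f$ into these intervals, we can write $X=Z+\ell Uv$, where $U$ is uniform on $[-\frac12,\frac12]$ and independent of $(Z,\ell)$. Moreover, $\E\ell^{-1}=\int_{v^\perp}F$, where $F(x)=\sup_tf(x+tv)$.

We claim that $\int_{v^\perp} F\le216D$. Let $s=1/(2D)$. By log-concavity and Fact~\ref{fact:lv}, $f((1-s)y+stv)\ge f(y)/12$ for all $y$ and $|t|\le1/9$. So for $x\in v^\perp$, the integral of $f$ along the line $(1-s)x+\R v$ is at least $sF(x)/54$. Integrating over $x$ gives $1\ge(1-s)^{D-1}\frac{s}{54}\int F$, which proves the claim.

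Now condition on the pairs $(Z_i,\ell_i)$, and let $\varphi$ be the density of $\sum_{i\le p+1}\ell_iU_i$. By Brunn's theorem, $\chi=\varphi^{1/p}$ is concave on its support, which has length $\sum\ell_i$. At a small distance $t$ inside either endpoint, $\varphi=t^p/(p!\prod\ell_i)$. Thus $|\chi'|^p\le1/(p!\prod\ell_i)$, and
\[
\int|\varphi'/\varphi|^p\,\varphi=p^p\int|\chi'|^p\le e^p\,\frac{\sum_i\ell_i}{\prod_i\ell_i}.
\]
The right side has expectation at most $e^p(p+1)(216D)^p\le(CD)^p$. Integrating by parts in the direction $v$ and applying H\"older's inequality finishes the proof.
\end{proof}

The score of $S_n$ in a fixed direction has size about $1/\sqrt n$. We now show that it matches the Gaussian score up to an error of about $1/n$, even when $n\ll D$.

\begin{lemma}\label{lem:score}
If $n\ge\Lambda$, then $\|\partial_v\log f_n(S_n)+\ip{v,S_n}/n\|_p\le\Lambda/n$ for every unit vector $v$.
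\end{lemma}
\begin{proof}
We distribute the derivative $\partial_v$ over the summands $X_1,\dots,X_n$, letting each one correct the errors of its predecessors. Set
\[
K=\lceil8p\sigma^2\rceil,\qquad r=\lceil2K\log(D+1)\rceil,\qquad b=p+1,\qquad M=n-r-b+K .
\]
Our assumption ensures that $M\ge n/2$ and $M>K$, and clearly $|M-n|\le\Lambda$. Let $t_i=\max\{M-i+1,K\}$ and $v_0=v$, and define
\[
u_i=v_{i-1}/t_i,\qquad v_i=v_{i-1}-\tau(X_i,u_i).
\]
Each $u_i$ depends only on $X_1,\dots,X_{i-1}$. Apply~\eqref{eq:stein} to $X_i$ conditionally on the other summands, and sum over $i\le n-b$. For $g\in C_c^\infty$, this gives
\begin{equation}\label{eq:ibp}
\E\,\partial_vg(S_n)=\E\Big[g(S_n)\sum_{i\le n-b}\ip{X_i,u_i}\Big]+\E\ip{v_{n-b},\nabla g(S_n)} .
\end{equation}

Write $\xi_i=u_i-\tau(X_i,u_i)$, so that $v_i=(t_i-1)u_i+\xi_i$. The $\xi_i$ are martingale differences, and $p\|\xi_i\|_p^2\le4p\sigma^2\|u_i\|_p^2\le\frac K2\|u_i\|_p^2$. We apply Fact~\ref{fact:mart} in two phases.

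For $i\le M-K$, we have $t_{i+1}=t_i-1$ and $u_{i+1}=u_i+\xi_i/t_{i+1}$. Hence $\|u_{i+1}\|_p^2\le(1+K/(2t_{i+1}^2))\|u_i\|_p^2$. Since $u_1=v/M$ and $\sum_{j\ge t}j^{-2}\le2/t$, for $i\le M-K+1$ we get
\[
\|u_i\|_p^2\le\frac{e}{M^2},\qquad\|u_i-v/M\|_p^2\le\frac{eK}{t_iM^2}.
\]
During the next $r$ steps, $t_i=K$ and $u_{i+1}=(1-1/K)u_i+\xi_i/K$, so $\|u_{i+1}\|_p^2\le(1-1/K)\|u_i\|_p^2$. Combining the two phases, for all $i\le n-b$,
\[
\|u_i-v/M\|_p^2\le\frac{9K}{t_iM^2},\qquad\text{and}\qquad\|v_{n-b}\|_p\le\frac{2K}{M}e^{-r/2K}\le\frac{2K}{MD}.
\]

By Lemma~\ref{lem:crude}, applied to the last $b$ summands conditionally on the rest, the last term of~\eqref{eq:ibp} has absolute value at most $CD\|v_{n-b}\|_p\|g(S_n)\|_{p'}\le\frac\Lambda n\|g(S_n)\|_{p'}$. By Fact~\ref{fact:mart},
\[
\Big\|\sum_{i\le n-b}\ip{X_i,u_i-v/M}\Big\|_p^2\le\frac{9p\sigma^2K}{M^2}\Big(\log n+\frac rK\Big)\le\frac{\Lambda}{n^2}.
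\]
Also, $\|\ip{v,S_{n-b}}/M-\ip{v,S_n}/n\|_p\le\sigma(b+|M-n|)/M\le\Lambda/n$. Substituting into~\eqref{eq:ibp},
\[
\Big|\E\Big[\partial_vg(S_n)-\frac{\ip{v,S_n}}{n}g(S_n)\Big]\Big|\le\frac\Lambda n\|g(S_n)\|_{p'} .
\]
Finally, take $g$ supported in the interior of the support of $f_n$, where $\log f_n$ is locally Lipschitz. Then $\E\,\partial_vg(S_n)=-\E[g(S_n)\,\partial_v\log f_n(S_n)]$. Such functions are dense in $L^{p'}(f_n)$, so the lemma follows by duality.
\end{proof}

\subsection{Stability of Conditional Resampling}

We measure stability by $H_p(s,s')=\big(\int|q_s^{1/p}-q_{s'}^{1/p}|^p\,dy\big)^{1/p}$, which satisfies the triangle inequality. On the set where $q_s>e^{1/4}q_{s'}$, we have $q_s^{1/p}-q_{s'}^{1/p}\ge q_s^{1/p}/(8p)$. That set therefore has $\cK_s$-measure at most $(8pH_p(s,s'))^p$. By symmetry,
\begin{equation}\label{eq:close}
H_p(s,s')\le\frac1{8ep}\quad\Longrightarrow\quad\cK_s\text{ and }\cK_{s'}\text{ are }(\tfrac14,e^{-p})\text{-close}.
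\end{equation}

\begin{lemma}\label{lem:stable}
Let $n\ge\max\{2m,\Lambda\}$, and obtain $S_n'$ from $S_n$ by resampling one summand. Then $\|H_p(S_n,S_n')\|_p\le\Lambda\sqrt{mD}/n$.
\end{lemma}
\begin{proof}
Fix $y$ and $X_2,\dots,X_n$, and let $g(x)=q_{x+X_2+\dots+X_n}(y)^{1/p}$. On the interior of the support of $f$, this function is continuous, and it is locally Lipschitz wherever it is positive. Applying Fact~\ref{fact:kls} to $(g-t)_+$ and letting $t\downarrow0$ gives $\|g(X_1)-g(X_1')\|_p\le2p\psi\|\nabla g(X_1)\|_p$, where $|\nabla g|^p=p^{-p}q_s(y)|\nabla_s\log q_s(y)|^p$ on $\{g>0\}$ and is taken to be $0$ elsewhere. Raise this to the power $p$, and integrate over $y$ and $X_2,\dots,X_n$. If $Y\sim\cK_{S_n}$, then $(S_n,Y)$ has the law of $(S_n,X_1,\dots,X_m)$. Hence
\[
\|H_p(S_n,S_n')\|_p\le2\psi\,\big\|\nabla\log f_{n-m}(S_n-S_m)-\nabla\log f_n(S_n)\big\|_p .
\]
By Lemma~\ref{lem:score}, each coordinate of this difference is within $\Lambda/n$ in $L^p$ of the same coordinate of
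\[
\frac{S_n}{n}-\frac{S_n-S_m}{n-m}=\frac{S_m}{n}-\frac{m\,(S_n-S_m)}{n(n-m)} .
\]
By Fact~\ref{fact:mart}, each coordinate of this last vector has $L^p$ norm at most $\sigma\sqrt{2pm}/n$. To conclude, note that $\|Z\|_p^2\le\sum_j\|Z_j\|_p^2$ for any random vector $Z$.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
\emph{Privacy.} Consider two lists of $N$ records that differ at index $i$. Every $n$-set is consistent. If $B$ is consistent for one list and $|B|>n$, then $B\setminus\{i\}$ is consistent for the other. So the score changes by at most $1$.

If both scores are below $k$, the chosen sets satisfy $|(B\cap B')\setminus\{i\}|\ge n$. Pick an $n$-subset $I''$ of $(B\cap B')\setminus\{i\}$. The law $\cK_{I''}$ is the same for both lists, and it is $(\frac14,\frac\delta8)$-close to each output law. The output laws are thus $(\frac12,\frac\delta2)$-close. Facts~\ref{fact:ptr} and~\ref{fact:sub} give $(\eps,\delta)$-DP.

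\emph{Utility.} Let $p=\lceil4k\log N+\log(8/\alpha\delta)\rceil$, and take the least $n\ge2m$ with $n\ge16e^2kp\Lambda\sqrt{mD}$. Then $n=\tO(m+\sqrt{mD})$. There are at most $N^{4k}$ pairs of $n$-subsets of $[N]$. Apply Lemma~\ref{lem:stable}, Markov's inequality and a union bound. Except with probability $N^{4k}e^{-p}\le\alpha$, every two $n$-subsets that differ by one swap have sums at $H_p$-distance at most $e\Lambda\sqrt{mD}/n$.

Any two $n$-subsets are joined by at most $2k$ swaps, so their distance is at most $1/(8ep)$. By~\eqref{eq:close}, $[N]$ is then consistent. The test passes, and the output is drawn from $\cK_{X_1+\dots+X_n}$. The average of this law over the data is exactly $P_\theta^{\otimes m}$.
\end{proof}

\section{Near-Optimal Sampling from Dense Ising Models}\label{sec:ising}

In a dense Ising model, flipping one spin changes $d-1$ coordinates of the statistic. The coupling behind Corollary~\ref{cor:examples}(b) is then too lossy, and we use a different argument.

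\subsection{The Sampler and its Guarantees}

We identify a symmetric $d\times d$ matrix $J$ with zero diagonal with the vector $(J_{ij})_{i<j}\in\R^D$, so that $\|J\|_F^2=2|J|^2$. Let $T(x)=(x_ix_j)_{i<j}$ and $P_J(x)\propto e^{\ip{J,T(x)}}$ on $\{\pm1\}^d$. For $\gamma\in(0,1)$, define the compact convex set
\[
\Theta_\gamma=\{J:\lambda_{\max}(J)-\lambda_{\min}(J)\le1-\gamma\}.
\]
For a suitable constant $\gamma$, it contains with high probability the Sherrington--Kirkpatrick model at any fixed inverse temperature below $1/4$. In this section, constants may depend on $\gamma$.

\begin{algorithm}[H]
\caption{Ising Sampler}\label{alg:ising}
\begin{algorithmic}[1]
\State Let $\overline T=\frac1n\sum_{k\le n}T(X_k)$ and $\widehat J=\arg\max_{J\in\Theta_{\gamma/2}}\{\ip{J,\overline T}-A(J)\}$.
\State \Return $Y\sim P_{\widehat J}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:ising}
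Algorithm~\ref{alg:ising} is an $(\eps,\delta)$-DP $(1,\alpha)$-sampler for $\{P_J:J\in\Theta_\gamma\}$ when
\[
n\ge C\Big(\frac{d\log(1/\delta)}{\eps}+\frac{(d+\log(1/\alpha))\log d}{\alpha}\Big).
\]
\end{theorem}

Let $\partial_if(x)$ be half the difference between the values of $f$ at $x_i=1$ and at $x_i=-1$. We rely on the following Poincar\'e inequality, which we use for $J\in\Theta_{\gamma/4}$.

\begin{fact}[{\cite[Theorem 1]{EKZ22}}]\label{fact:ekz}
For $J\in\Theta_{\gamma}$ and any $z\in\R^d$, the law proportional to $e^{\ip{J,T(x)}+\ip{z,x}}$ satisfies $\Var f\le\gamma^{-1}\sum_i\E(\partial_if)^2$ for all $f$.
\end{fact}

\subsection{Establishing the Privacy Guarantee}

Privacy follows once we know that the likelihood is well-conditioned. We use throughout that odd functions have mean zero under $P_J$.

\begin{lemma}\label{lem:cond}
For $J\in\Theta_{\gamma/4}$, we have $cI\preceq\Sigma_J\preceq CI$.
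\end{lemma}
\begin{proof}
Fact~\ref{fact:ekz}, applied to $\ip{v,x}$ and then to its square, gives $\E\ip{v,x}^2\le C|v|^2$ and $\E\ip{v,x}^4\le C|v|^4$. Let $f=\ip{M,T}$. Then $\partial_if=(Mx)_i$, so $\Var f\le C|M|^2$.

For the lower bound, let $a_i=x_i-\tanh((Jx)_i)$ and $s_i=1-\tanh^2((Jx)_i)$. Conditioning on the other spins shows that $\E[a_i\phi]=\E[s_i\partial_i\phi]$ for every $\phi$. By the mean value theorem, $\partial_ja_i=\mathbf 1\{i=j\}-s_iJ_{ij}+O(J_{ij}^2)$. Both $J$ and $(J_{ij}^2)$ have spectral norm at most $1$, so the matrix $(\partial_ja_i)$ has spectral norm at most $C$ for every $x$. Since $a$ is odd, Fact~\ref{fact:ekz} gives $\E\ip{v,a}^2\le C|v|^2$.

Let $g=\ip{a,Mx}$. Then $\E g=0$ and $\E[fg]=\sum_i\E[s_i(Mx)_i^2]$. Also
\[
\partial_jg=\ip{\partial_ja,Mx}+(Ma)_j-2x_j\ip{\partial_ja,Me_j},
\]
so $\Var\, g\le C\,\E[|Mx|^2+|Ma|^2+|M|^2]\le C|M|^2$. By Cauchy--Schwarz, it now suffices to show that $\E[s_i\ip{v,x}^2]\ge c|v|^2$ for all $i$ and $v$.

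Since $\E(Jx)_i^2\le C$, we have $\E s_i\ge c$. Hence $\E[\ip{v,x}\ip{v,a}]=\sum_iv_i^2\,\E s_i\ge c|v|^2$, which implies $\E\ip{v,x}^2\ge c|v|^2$. By the fourth moment bound, the event $|(Jx)_i|>t$ contributes at most $C|v|^2/t$ to this expectation. Take $t$ to be a large constant, and note that $s_i\ge c$ outside this event.
\end{proof}

\begin{proof}[Proof of privacy in Theorem~\ref{thm:ising}]
Replacing one record moves $\overline T$ by at most $2\sqrt D/n$. By Lemma~\ref{lem:cond}, the objective is strongly concave on $\Theta_{\gamma/2}$, so $\widehat J$ moves by at most $Cd/n$. Let $a=1+2\log(1/\delta)/\eps$. For our $n$, the segment in Fact~\ref{fact:renyi} stays inside $\Theta_{\gamma/4}$. The divergence $\mathrm D_a$ between the output laws is thus at most $Cad^2/n^2\le\eps/2$, and Fact~\ref{fact:rdp} applies.
\end{proof}

\subsection{Establishing the Utility Guarantee}

The proof has three steps:
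\begin{enumerate}
\item we bound the quartic polynomials that will appear as It\^o corrections (Lemma~\ref{lem:quartic});
\item we join $\mu_J$ to $\overline T$ by a continuous martingale that moves slowly in every direction (Lemma~\ref{lem:embed});
\item we follow the maximum likelihood estimate along this martingale.
\end{enumerate}

\begin{lemma}\label{lem:quartic}
Let $J\in\Theta_{\gamma/4}$ and $\widetilde T=T-\mu_J$. Let $N$ be a symmetric $D\times D$ matrix, and let $F=\widetilde T^\top N\widetilde T$. Write $F=\E F+\ip{B,\widetilde T}+\cR$, where $B=\Sigma_J^{-1}\Cov(T,F)$. Then $\|\cR\|_{L^2(P_J)}\le Cd\|N\|_\op$ and, viewing $B$ as a $d\times d$ matrix, $\|B\|_\op\le Cd\|N\|_\op$.
\end{lemma}
\begin{proof}
Assume $\|N\|_\op=1$. Let $B^0_{ij}=\E\,\partial_i\partial_jF$ and $F_0=F-\ip{B^0,T}$. The first and third derivatives of $F_0$ are odd, and its second derivatives have mean zero. Its fourth derivatives, for distinct indices, are the constants $2(N_{ij,kl}+N_{ik,jl}+N_{il,jk})$. Four applications of Fact~\ref{fact:ekz} give $\Var F_0\le C\|N\|_F^2\le Cd^2$. Since $\cR$ is orthogonal to affine functions of $T$,
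\[
\E\cR^2+\Var\ip{B-B^0,T}=\Var F_0\le Cd^2 .
\]
This bounds $\cR$, and Lemma~\ref{lem:cond} gives $|B-B^0|\le Cd$.

It remains to bound $B^0$. Let $e_{ij}$ be the basis vector of $\R^D$ indexed by $\{i,j\}$. Reading off the coefficient of $x_ix_j$ in $F$, for $i\ne j$,
\[
\tfrac12\partial_i\partial_jF=\widetilde T^\top Ne_{ij}+(\partial_iT)^\top N\partial_jT-2(x_i\partial_iT+x_j\partial_jT)^\top Ne_{ij}+2x_ix_jN_{ij,ij}.
\]
We view each term as a matrix indexed by $(i,j)$. The first has mean zero. The vectors $\partial_iT$ have Gram matrix $(d-2)I+xx^\top$, so the second has spectral norm at most $2d$, or $4d$ once its diagonal is removed. The last two have Frobenius norm at most $Cd$, because $\sum_i|N\partial_iT|^2\le d^2$. Thus $\|B^0\|_\op\le Cd$.
\end{proof}

Now let $X_1,\dots,X_n\sim P_J$ with $J\in\Theta_\gamma$. Let $Z_{k,t}=tX_k+W_{k,t}$, where the $W_k$ are independent Brownian motions in $\R^d$, and let $\cF_t$ be the filtration generated by the $Z_k$. Given $\cF_t$, the record $X_k$ follows the law in Fact~\ref{fact:ekz} with $z=Z_{k,t}$. The martingale $\mu_t=\E[\overline T\mid\cF_t]$ runs from $\mu_J$ to $\overline T$. By the standard filtering equation for this process~\cite{EM22}, it is continuous, with quadratic variation $\Gamma_t\,dt$, where
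\[
\Gamma_t=\frac1{n^2}\sum_{k\le n}C_{k,t}C_{k,t}^\top,\qquad C_{k,t}=\Cov(T(X_k),X_k\mid\cF_t)\in\R^{D\times d}.
\]
Let $V_t=\int_0^t\|\Gamma_s\|_\op\,ds$.

\begin{lemma}\label{lem:embed}
If $n\ge d\log d$, then $\E V_\infty\le C\log(d)/n$.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz and Fact~\ref{fact:ekz},
\[
|C_{k,t}^\top M|^2\le C\,\Var(\ip{M,T(X_k)}\mid\cF_t)\le C\,\E[|MX_k|^2\mid\cF_t].
\]
Summing over $k$ gives $\|\Gamma_t\|_\op\le\frac Cn\E[\|\widehat C\|_\op\mid\cF_t]$, where $\widehat C=\frac1n\sum_kX_kX_k^\top$. The matrix Chernoff bound~\cite[Theorem 5.1.1]{Tro15} gives $\E\|\widehat C\|_\op\le2\|\E X_1X_1^\top\|_\op+d\log(d)/n\le C$. So times up to $t_0=6\log d$ contribute at most $C\log(d)/n$.

The signs of $Z_{k,t_0}$ recover $X_k$ except with probability $de^{-t_0/2}=d^{-2}$. Hence later times contribute at most $\E\int_{t_0}^\infty\tr\,\Gamma_t\,dt=\E|\overline T-\mu_{t_0}|^2\le4D/(nd^2)\le2/n$.
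\end{proof}

\begin{proof}[Proof of utility in Theorem~\ref{thm:ising}]
The map $\nabla A$ is a diffeomorphism from $\R^D$ onto the interior of the convex hull of the values of $T$. This interior contains $\mu_t$ for every finite $t$, so we may define $J_t=(\nabla A)^{-1}(\mu_t)$. Let $v_0=c_0/(d+\log(1/\alpha))$ for a small constant $c_0$. Let $\tau$ be the first time that $\|J_t-J\|_\op=\gamma/4$ or $V_t=v_0$. Up to time $\tau$, we have $J_t\in\Theta_{\gamma/2}$.

The quadratic variation of $J_t$ is $N_t\,dt$, where $N_t=\Sigma_{J_t}^{-1}\Gamma_t\Sigma_{J_t}^{-1}$. By Lemma~\ref{lem:cond}, $\|N_t\|_\op\le C\|\Gamma_t\|_\op$ up to time $\tau$. Let $\widetilde T_t,B_t,\cR_t$ be the objects of Lemma~\ref{lem:quartic} for $(J_t,N_t)$. We apply It\^o's formula first to $\mu_t=\nabla A(J_t)$ and then to $P_{J_t}(y)$. Using $\nabla^3A[N]=\Cov(T,F)$, $\nabla P_J=P_J\widetilde T$ and $\nabla^2P_J=P_J(\widetilde T\widetilde T^\top-\Sigma_J)$, we obtain
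\begin{align}
dJ_t&=\Sigma_{J_t}^{-1}d\mu_t-\tfrac12B_t\,dt,\label{eq:dJ}\\
dP_{J_t}(y)&=P_{J_t}(y)\ip{\widetilde T_t(y),\Sigma_{J_t}^{-1}d\mu_t}+\tfrac12P_{J_t}(y)\cR_t(y)\,dt.\label{eq:dP}
\end{align}
Stopped at $\tau$, the stochastic integrals are $L^2$-bounded martingales. Take expectations in~\eqref{eq:dP} and sum absolute values over $y$. Lemma~\ref{lem:quartic} gives
\[
\TV(\E P_{J_\tau},P_J)\le Cd\,\E V_\infty .
\]
If $\tau=\infty$, then $J_t$ converges to a point of $\Theta_{\gamma/2}$ at which $\nabla A=\overline T$. That point is $\widehat J$. The error of the sampler is therefore at most $Cd\,\E V_\infty+\Prob[\tau<\infty]$.

We bound this probability using~\eqref{eq:dJ}. Up to time $\tau$, the total drift has spectral norm at most $Cdv_0\le\gamma/8$, by Lemma~\ref{lem:quartic}. Let $M_t$ be the martingale part, viewed as a $d\times d$ matrix. For a unit vector $u$, the martingale $u^\top M_{t\wedge\tau}u$ has quadratic variation at most $Cv_0$. Its absolute value thus reaches $\gamma/16$ with probability at most $2e^{-c/v_0}$. A union bound over a $\frac14$-net of the sphere, of size $9^d$, gives $\Prob[\sup_{t\le\tau}\|M_t\|_\op\ge\gamma/8]\le\alpha/2$ when $c_0$ is small enough. Hence $\Prob[\tau<\infty]\le\alpha/2+\E V_\infty/v_0$. By Lemma~\ref{lem:embed}, the total error is at most $\alpha/2+C(d+\log(1/\alpha))\log(d)/n\le\alpha$.
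\end{proof}

\section{A Matching Lower Bound}\label{sec:lb}

The lower bound needs only that the family be well-conditioned near one point.

\begin{theorem}\label{thm:lb}
Let $D\ge2$ and $L\ge1$. Suppose that $\Theta$ contains a ball of radius $1/L$ on which $L^{-1}I\preceq\Sigma_\theta\preceq LI$. There is $c=c(L)>0$ such that every $(\eps,\delta)$-DP $(m,c)$-sampler with $\delta\le\eps^2/D$ needs $n\ge c(m+\sqrt{mD}/\eps)$.
\end{theorem}
\begin{proof}
We may assume that the ball is centered at $0$ and that $\delta=\eps^2/D$. Let $r=1/(L\sqrt m)$, and let $\nu_\theta$ be the law of the output $Y$ under $P_\theta^{\otimes n}$. For $|\theta|=r$, the Hellinger affinity of $P_\theta^{\otimes m}$ and $P_{-\theta}^{\otimes m}$ is
\[
\exp\big(-m[\tfrac12A(\theta)+\tfrac12A(-\theta)-A(0)]\big)\le e^{-1/(2L^3)} .
\]
So if the error of the sampler is small enough, $\TV(\nu_\theta,\nu_{-\theta})\ge c_1$ for some $c_1=c_1(L)>0$. By data processing, Pinsker's inequality and Fact~\ref{fact:renyi}, $c_1^2\le nLr^2$. This gives $n=\Omega(m)$.

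For the second term, let $u_\theta(Y)=\E_\theta[\sum_i(T(X_i)-\mu_\theta)\mid Y]$. Let $(e,e')$ be a uniformly random orthonormal pair, and let $\theta_t=r(e\cos t+e'\sin t)$. For any event $E$, we have $\frac d{dt}\nu_{\theta_t}(E)=\E_{\theta_t}[\mathbf 1_E(Y)\ip{\dot\theta_t,u_{\theta_t}(Y)}]$. Given $\theta_t$, the velocity $\dot\theta_t$ is uniform on the sphere of radius $r$ in $\theta_t^\perp$. Integrating over $t\in[0,\pi]$ and averaging over the pair,
\begin{equation}\label{eq:lb}
c_1\le\frac{\pi r}{\sqrt{D-1}}\,\sup_{|\theta|=r}\E_\theta|u_\theta(Y)| .
\end{equation}

Fix $\theta$, and let $U(Y)$ be a unit vector in the direction of $u_\theta(Y)$. Then $\E|u_\theta(Y)|=\sum_i\E Z_i$, where $Z_i=\ip{U(Y),T(X_i)-\mu_\theta}$. Define $Z_i'$ in the same way, but with $Y$ computed after replacing $X_i$ by an independent copy. Then $\E Z_i'=0$, $\E Z_i'^2\le L$ and $\E Z_i^2\le LD$. By privacy, the laws of $Z_i$ and $Z_i'$ are $(\eps,\delta)$-close. Compare their tail probabilities up to $s=\sqrt{LD/\delta}$, and use Chebyshev's inequality beyond $s$. This gives
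\[
\E Z_i\le\tfrac12(e^\eps-e^{-\eps})\,\E|Z_i'|+2\delta s+2LD/s\le6\eps\sqrt L .
\]
Substituting into~\eqref{eq:lb} yields $n=\Omega(\sqrt{mD}/\eps)$.
\end{proof}

\begin{remark}
The hypothesis holds with constant $L$ for every family in Theorem~\ref{thm:informal}. For dense Ising models this is Lemma~\ref{lem:cond}. For Corollary~\ref{cor:examples} it is the proof of (W1) in Appendix~\ref{app:examples}, with $K=\infty$.

For a log-concave family, change coordinates so that $P_0$ is isotropic. Linear forms are then uniformly subexponential by Borell's lemma, so $\|dP_\theta/dP_0-1\|_{L^2(P_0)}\le C|\theta|$ for $|\theta|\le c$. Cauchy--Schwarz gives $\|\Sigma_\theta-I\|_\op\le C|\theta|$.

Under the same hypothesis, learning to a small constant TV distance takes $\Omega(D)$ samples. This follows from Fano's inequality applied to a packing of the ball, using Fact~\ref{fact:renyi} and the affinity calculation above.
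\end{remark}

\begin{thebibliography}{DMNS06}
\small
\bibitem[AAB+26]{AAB26} M. Afzali, H. Ashtiani, A. Bie, G. Kamath, P. Liu, A. Mouzakis, and V. Singhal. Actually, all learnable distribution classes are privately learnable. arXiv:2610.28878, 2026.
\bibitem[ABBN04]{ABBN04} S. Artstein, K. Ball, F. Barthe, and A. Naor. On the rate of convergence in the entropic central limit theorem. \emph{Probab. Theory Related Fields}, 2004.
\bibitem[AC25]{AC25} J. Awan and Z. Cai. One step to efficient synthetic data. \emph{Statistica Sinica}, 2025.
\bibitem[AGH+24]{AGH24} B. Axelrod, S. Garg, Y. Han, V. Sharan, and G. Valiant. On the statistical complexity of sample amplification. \emph{Ann. Statist.}, 2024.
\bibitem[AHS85]{AHS85} D. Ackley, G. Hinton, and T. Sejnowski. A learning algorithm for Boltzmann machines. \emph{Cognitive Science}, 1985.
\bibitem[BBG18]{BBG18} B. Balle, G. Barthe, and M. Gaboardi. Privacy amplification by subsampling: Tight analyses via couplings and divergences. NeurIPS, 2018.
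\bibitem[BHS23]{BHS23} G. Brown, S. Hopkins, and A. Smith. Fast, sample-efficient, affine-invariant private mean and covariance estimation for subgaussian distributions. COLT, 2023.
\bibitem[Bob19]{Bob19} S. Bobkov. Moments of the scores. \emph{IEEE Trans. Inform. Theory}, 2019.
\bibitem[Bur56]{Bur56} P. Burke. The output of a queuing system. \emph{Operations Research}, 1956.
\bibitem[CFP19]{CFP19} T. Courtade, M. Fathi, and A. Pananjady. Existence of Stein kernels under a spectral gap, and discrepancy bounds. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 2019.
\bibitem[CN25]{CN25} A. Cheu and D. Nayak. Differentially private multi-sampling from distributions. ALT, 2025.
\bibitem[Cre83]{Cre83} M. Creutz. Microcanonical Monte Carlo simulation. \emph{Phys. Rev. Lett.}, 1983.
\bibitem[CWZ23]{CWZ23} T. Cai, Y. Wang, and L. Zhang. Score attack: A lower bound technique for optimal differentially private learning. arXiv:2303.07152, 2023.
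\bibitem[DL09]{DL09} C. Dwork and J. Lei. Differential privacy and robust statistics. STOC, 2009.
\bibitem[DMNS06]{DMNS06} C. Dwork, F. McSherry, K. Nissim, and A. Smith. Calibrating noise to sensitivity in private data analysis. TCC, 2006.
\bibitem[EKZ22]{EKZ22} R. Eldan, F. Koehler, and O. Zeitouni. A spectral condition for spectral gap: Fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields}, 2022.
\bibitem[Eld13]{Eld13} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 2013.
\bibitem[EM22]{EM22} A. El Alaoui and A. Montanari. An information-theoretic view of stochastic localization. \emph{IEEE Trans. Inform. Theory}, 2022.
\bibitem[EMZ20]{EMZ20} R. Eldan, D. Mikulincer, and A. Zhai. The CLT in high dimensions: Quantitative bounds via martingale embedding. \emph{Ann. Probab.}, 2020.
\bibitem[GHKM23]{GHKM23} B. Ghazi, X. Hu, R. Kumar, and P. Manurangsi. On differentially private sampling from Gaussian and product distributions. NeurIPS, 2023.
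\bibitem[GKK+23]{GKK23} B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi, R. Meka, and C. Zhang. User-level differential privacy with few examples per user. NeurIPS, 2023.
\bibitem[GSS19]{GSS19} F. G\"otze, H. Sambale, and A. Sinulis. Higher order concentration for functions of weakly dependent random variables. \emph{Electron. J. Probab.}, 2019.
\bibitem[HRS16]{HRS16} M. Hardt, B. Recht, and Y. Singer. Train faster, generalize better: Stability of stochastic gradient descent. ICML, 2016.
\bibitem[IKM25]{IKM25} V. Iverson, G. Kamath, and A. Mouzakis. Optimal differentially private sampling of unbounded Gaussians. COLT, 2025.
\bibitem[JB04]{JB04} O. Johnson and A. Barron. Fisher information inequalities and the central limit theorem. \emph{Probab. Theory Related Fields}, 2004.
\bibitem[Kla23]{Kla23} B. Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. \emph{Ars Inveniendi Analytica}, 2023.
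\bibitem[KMS22]{KMS22} G. Kamath, A. Mouzakis, and V. Singhal. New lower bounds for private estimation and a generalized fingerprinting lemma. NeurIPS, 2022.
\bibitem[KMV22]{KMV22} P. Kothari, P. Manurangsi, and A. Velingker. Private robust estimation by stabilizing convex relaxations. COLT, 2022.
\bibitem[LST21]{LST21} Y. T. Lee, R. Shen, and K. Tian. Structured logconcave sampling with a restricted Gaussian oracle. COLT, 2021.
\bibitem[LV07]{LV07} L. Lov\'asz and S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms}, 2007.
\bibitem[Mir17]{Mir17} I. Mironov. R\'enyi differential privacy. CSF, 2017.
\bibitem[MSM19]{MSM19} R. McKenna, D. Sheldon, and G. Miklau. Graphical-model based estimation and inference for differential privacy. ICML, 2019.
\bibitem[RSSS21]{RSSS21} S. Raskhodnikova, S. Sivakumar, A. Smith, and M. Swanberg. Differentially private sampling from distributions. NeurIPS, 2021.
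\bibitem[Tro15]{Tro15} J. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.}, 2015.
\bibitem[Vil09]{Vil09} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\bibitem[Wu06]{Wu06} L. Wu. Poincar\'e and transportation inequalities for Gibbs measures under the Dobrushin uniqueness condition. \emph{Ann. Probab.}, 2006.
\bibitem[ZKKW20]{ZKKW20} H. Zhang, G. Kamath, J. Kulkarni, and Z. S. Wu. Privately learning Markov random fields. ICML, 2020.
\bibitem[ZYE26]{ZYE26} R. Zare Moayedi, M. H. Yassaee, and J. B. Ebrahimi. Optimal private Gaussian multi-sampling. arXiv:2611.30146, 2026.
\end{thebibliography}

\appendix

\section{Details of Corollary~\ref{cor:examples}}\label{app:examples}

We verify Definition~\ref{def:wb} for both models. Constants may depend on $\lambda$, $k$ and $\gamma$, and we assume $K\ge Cp\sqrt D$.

\subsection{Continuous Pairwise Models}

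Here $h=e^{-V}dx$, $T(x)=xx^\top$ and $\theta=-J$, with the Frobenius inner product on symmetric matrices. Let $\Omega=\{\eta:-(\lambda+\frac18)I\preceq\eta\preceq\frac18I\}$. For $\eta$ within distance $\frac18$ of $\Omega$, the law $Q_\eta$ has density proportional to $e^{-U}$, where $U(x)=V(x)-x^\top\eta x+|x|^4/(2K)$. The function $U$ is even, and
\[
\tfrac12I\preceq\nabla^2U(x)\preceq(4\lambda+6|x|^2/K)\,I .
\]
Strong log-concavity gives the Poincar\'e inequality $\Var f\le2\E|\nabla f|^2$, as well as Gaussian concentration. Since $Q_\eta$ is centered, for every matrix $M$ and $r\ge2$,
\begin{equation}\label{eq:moments}
(\E|Mx|^r)^{1/r}\le C\sqrt r\,\|M\|_F .
\end{equation}
The same bound holds under $P_\theta$.

\paragraph{Condition (W1).}
Let $f=x^\top Mx$ with $M$ symmetric. The Poincar\'e inequality gives $\Var f\le C\|M\|_F^2$. For the lower bound, let $\mathcal Lf=\tr\,\nabla^2f-\ip{\nabla U,\nabla f}$. Integration by parts gives $\E|\nabla f|^2\le\sqrt{\Var f}\,\|\mathcal Lf\|_2$. By Bochner's identity and~\eqref{eq:moments},
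\[
\|\mathcal Lf\|_2^2=\E\big[\|\nabla^2f\|_F^2+\nabla f^\top\nabla^2U\,\nabla f\big]\le C\|M\|_F^2 .
\]
The Cram\'er--Rao inequality gives $\Cov(x)\succeq(\E\nabla^2U)^{-1}\succeq cI$, so $\E|\nabla f|^2=4\E|Mx|^2\ge c\|M\|_F^2$. Therefore $\Var f\ge c\|M\|_F^2$.

\paragraph{Condition (W2).}
Run the Langevin diffusions $x_t,x_t'$ for $Q_\eta,Q_{\eta'}$, each started from its stationary law and both driven by the same Brownian motion. By strong convexity,
\[
\tfrac d{dt}|x_t-x_t'|\le-\tfrac12|x_t-x_t'|+2|(\eta-\eta')x'_t| .
\]
Gr\"onwall's inequality and~\eqref{eq:moments} give $\|x_t-x_t'\|_4\le C\|\eta-\eta'\|_F$ for large $t$. Since $\|T(x)-T(x')\|_F\le(|x|+|x'|)|x-x'|$, Cauchy--Schwarz gives (W2) with $\kappa=Cd$ and $\rho=0$.

\paragraph{Conditions (W3) and (W4).}
We have $\|T(x)\|_F=|x|^2$. By~\eqref{eq:moments}, for $R=Cpd$ the $L^p$ norm of $T$ is at most $R/e$ under both $Q_\eta$ and $P_\theta$. This proves (W3), and shows that $\|T(X)\|_F\le R\le K/16$ except with probability $e^{-p}$. The Gaussian symmetric matrix $G$ satisfies $\|G\|_\op\le C\sqrt{(d+p)/K}\le1/16$ except with probability $e^{-p}$. Together, these bounds give (W4).

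\subsection{Bounded-Degree Markov Random Fields}

Here $T_S(x)=\prod_{i\in S}x_i$, so $|T|=\sqrt D$ and $Q_\eta=P_\eta$. Let $\Omega=\{\eta:\|\eta\|_\infty\le k+1,\ \omega(\eta)\le1-\gamma/2\}$. Note that $\omega$ is a seminorm with $\omega(\xi)\le k^2\|\xi\|_\infty$.

Consider $\eta$ within distance $\gamma/(4k^2)$ of $\Omega$. For $i\neq j$, flipping spin $j$ changes the conditional law of spin $i$ by at most $c_{ij}=\sum_{S\ni i,j}|\eta_S|$ in TV distance. With $c_{ii}=0$, the matrix $(c_{ij})$ is symmetric, and its row sums are at most $1-\gamma/4$.

\paragraph{Condition (W1).}
Let $f=\ip{v,T}$. By~\cite[Theorem 2.1]{Wu06}, the preceding bound on the influences implies
\[
\Var f\le\frac4\gamma\sum_i\E\,\Var(f\mid x_{-i})\le\frac4\gamma\sum_i\Big(\sum_{S\ni i}|v_S|\Big)^2\le C|v|^2 .
\]
For the lower bound, let $N_S$ be the union of the sets of $\cS$ that contain $S$, and define
\[
g_S(x)=\frac{2^{-|N_S|}\,T_S(x)}{P_\eta(x_{N_S}\mid x_{N_S^c})} .
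\]
For any $\phi$, the expectation $\E[g_S\phi\mid x_{N_S^c}]$ is the uniform average of $T_S\phi$ over $x_{N_S}$. This average vanishes if $\phi$ does not depend on $x_{N_S}$. For $\phi=T_{S'}$ with $S'\in\cS$, it vanishes unless $S'\cap N_S=S$, which forces $S'=S$. Thus $\E g_S=0$ and $\E[g_ST_{S'}]=\mathbf 1\{S=S'\}$.

Each $g_S$ is bounded by a constant and depends only on spins within graph distance two of $S$. So, for each $S$, we have $\E[g_Sg_{S'}]=0$ for all but a constant number of $S'$. It follows that
\[
|v|^2=\Cov\Big(f,\sum_Sv_Sg_S\Big)\le C|v|\sqrt{\Var f}.
\]

\paragraph{Condition (W2).}
Couple the Glauber dynamics for $P_\eta$ and $P_{\eta'}$ by updating the same spin in both and coupling the new values optimally. A stationary law of this joint chain is a coupling of $P_\eta$ and $P_{\eta'}$. Its disagreement probabilities $\pi_i=\Prob[x_i\ne x_i']$ satisfy
\[
\pi_i\le\sum_jc_{ij}\pi_j+\sum_{S\ni i}|\eta_S-\eta'_S| .
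\]
Summing over $i$ gives $\sum_i\pi_i\le\frac{4k}\gamma\|\eta-\eta'\|_1\le C\sqrt D\,|\eta-\eta'|$. Each disagreement contributes at most $4k$ to $|T(x)-T(x')|^2$. So (W2) holds with $\kappa=0$ and $\rho=C\sqrt D$.

\paragraph{Conditions (W3) and (W4).}
Take $R=\sqrt D$, which gives (W3). Except with probability $2e^{-p}$,
\[
\|G+T(X)/K\|_\infty\le\sqrt{2(p+\log D)/K}+1/K\le\gamma/(2k^2),
\]
and on this event $\theta+G+T(X)/K\in\Omega$.

\end{document}
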